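# Unpinning laws for nonlocal bistable fronts with general and singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Faye, Scheel and Stauffer proved that fronts of $u_t=d(K*u-u)+f(u)$ unpin with speed of order $\mu^{3/2}$, where $\mu$ is the distance to the pinning region, when $f$ is cubic and $K=e^{-|x|}/2$. We prove this law, with its constant, for general bistable $f$ and every bounded continuous even probability kernel. We also find the next term when $\sqrt K\in H^1$. For kernels with a singularity $|x|^{\beta-1}$ the exponent is $1/2+1/\beta$, with an explicit constant. At the tip of the pinning region we prove the formally predicted $5/4$ law and show that it changes at $\beta=2/3$.

## 1. Introduction

### 1.1 Setting

Consider
$$u_t=d(K*u-u)+f(u),\qquad x\in\mathbb R,\quad d>0 .$$
A *kernel* is an even function $K\ge0$ with $\int K=1$. We assume no moment condition and no positivity near the origin.

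Put $g(u)=u-f(u)/d$ and $\varepsilon=c/d$. A travelling wave $u=U(x+ct)$ satisfies
$$\varepsilon U'=W-g(U),\qquad W=K*U. \tag{1}$$
A *front* is a distributional solution $(\varepsilon,U)$ with $U$ nondecreasing, $U(-\infty)=0$ and $U(+\infty)=1$.

We call $g\in C^4[0,1]$ *bistable* if $g(0)=0$, $g(1)=1$, $g'(0),g'(1)>1$, and for some $a\in(0,1)$ we have $g(u)>u$ on $(0,a)$ and $g(u)<u$ on $(a,1)$. Define
$$\bar g(u)=\max_{[0,u]}g,\qquad \mu=\mu(g)=\frac12-\int_0^1\bar g .$$
The equation $\mu=0$ describes one boundary of the pinning region, and fronts move when $\mu>0$. The other boundary is treated by the symmetry $u\mapsto1-u$.

### 1.2 Previous results

Bates, Fife, Ren and Wang [3] constructed fronts and characterised pinning. Anderson, Faye, Scheel and Stauffer [2] studied the speed near the pinning boundary $a=a_-(d)$ for $f=u(1-u)(u-a)$.

* For $K=e^{-|x|}/2$ and $d<1/4$ they proved [2, Theorem 3.1]
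$$c=k_1(a_--a)^{3/2}+O\big((a_--a)^2|\log(a_--a)|\big).$$
The proof reduces (1) to an ODE and applies the fold analysis of [7]. They proved an analogue for the one-sided exponential kernel.
* At the tip $d=1/4$, for $K=e^{-|x|}/2$, they derived a $5/4$ law by an argument they describe as not fully rigorous [2, Main Result 3.2].
* They studied other kernels numerically. They left non-rational symbols and singular kernels as open problems, and had no prediction for the exponent when $\hat K(\xi)=(1+\xi^2)^{-\beta/2}$ [2, §5].

Later work treats depinning in ergodic media [9] and pinned ground states [4]. To my knowledge, the results of [2] remain the best available on the speed in (1) near pinning.

### 1.3 New results

Throughout, $g=g_n$ runs through a sequence of bistable functions converging to a bistable $g_0$, with
$$0<\mu\to0,\qquad \|g-g_0\|_{C^4}=O(\mu). \tag{2}$$
This holds when a smooth family approaches the pinning boundary transversally. The pair $(\varepsilon,U)$ is any front for $g$. Existence is discussed in Remark 4. We assume one of the following.

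**(F) Fold.** There are $0<p<q<1$ such that $g_0'>0$ on $[0,p)\cup[q,1]$, $g_0'(p)=0$, $\alpha:=-g_0''(p)/2>0$, and $g_0<g_0(p)=g_0(q)$ on $(p,q)$. Put $J=q-p$ and $b=g_0'''(p)/6$.

**(T) Tip.** There is $p\in(0,1)$ such that $g_0'>0$ on $[0,1]\setminus\{p\}$, $g_0'(p)=g_0''(p)=0$, and $b:=g_0'''(p)/6>0$. Put $q=p$.

We normalise $U(0)=m:=(p+q)/2$. By Lemma 5, the fronts converge to a stationary front $U_0$ determined by $K$ and $g_0$. For the kernels of Theorems 1(a), 1(b) and 2(a), put
$$v=\int K\,dU_0 .$$
This number is positive and finite.

Let $\lambda_\beta$ be the lowest Dirichlet eigenvalue of $-\partial_z^2+z^\beta$ on $(0,\infty)$. Thus $\Omega:=\lambda_1=2.3381\ldots$ is the first zero of $\mathrm{Ai}(-z)$.

**Theorem 1.** *Assume (F).*

**(a)** *If $K$ is bounded, continuous at $0$ and continuous almost everywhere, then*
$$\varepsilon\sim k\mu^{3/2},\qquad k=\frac{\sqrt\alpha}{v\,(J\Omega)^{3/2}} .$$

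**(b)** *If $\sqrt K\in H^1(\mathbb R)$, then*
$$\varepsilon=k\mu^{3/2}-\frac{3(2Jb-\alpha)}{8\alpha v(J\Omega)^3}\,\mu^2\log\frac1\mu+O(\mu^2).$$

**(c)** *Let $K$ be bounded outside every neighbourhood of $0$, and let $\kappa>0$. If $K(x)\sim\kappa|x|^{\beta-1}$ as $x\to0$, with $0<\beta<1$, then*
$$\varepsilon\sim\sqrt\alpha\,\Big(\frac{\beta}{J\kappa}\Big)^{1/\beta}\Big(\frac{\mu}{J\lambda_\beta}\Big)^{\frac12+\frac1\beta}.$$
*If instead $K(x)\sim\kappa\log(1/|x|)$, then*
$$\varepsilon\sim\frac{\sqrt\alpha}{J\kappa\log(1/\mu)}\Big(\frac{\mu}{J\Omega}\Big)^{3/2}.$$

**(d)** *For every kernel, $\varepsilon=O(\mu^{3/2})$.*

Part (a) includes the box kernel. Part (b) includes the exponential kernel, the Gaussian and all compactly supported $C^2$ kernels.

The equation $\mathcal Y'=z-\mathcal Y^3$ has exactly one solution defined on all of $\mathbb R$, and $\mathcal I:=\int\mathcal Y'^2\,dz$ is finite. Both facts are proved in §5.

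**Theorem 2.** *Assume (T).*

**(a)** *If $K$ is continuous almost everywhere and $K(x)\le C(1+|x|^{\beta-1})$ for some $\beta\in(2/3,1)$, then*
$$\varepsilon\sim\frac{b^{3/4}}{v}\Big(\frac\mu{\mathcal I}\Big)^{5/4}.$$

**(b)** *Let $K$ be bounded outside every neighbourhood of $0$, with $K(x)\asymp|x|^{\beta-1}$ near $0$. Then*
$$\varepsilon\asymp\mu^{5/4}\Big(\log\frac1\mu\Big)^{-3/2}\ \ \text{if }\beta=\tfrac23,\qquad\quad \varepsilon\asymp\mu^{\frac12+\frac1{2\beta}}\ \ \text{if }0<\beta<\tfrac23 .$$

The kernel with symbol $(1+\xi^2)^{-\beta/2}$ is positive and is smooth away from $0$. It is bounded and continuous for $\beta>1$. At $0$ it is asymptotic to $\pi^{-1}\log(1/|x|)$ for $\beta=1$, and to $|x|^{\beta-1}/(2\Gamma(\beta)\cos\frac{\pi\beta}2)$ for $\beta<1$. The question in [2] therefore has the following answer.

| Order of the speed | Fold | Tip |
|---|---|---|
| $\beta>1$ | $\mu^{3/2}$ | $\mu^{5/4}$ |
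| $\beta=1$ | $\mu^{3/2}/\log(1/\mu)$ | $\mu^{5/4}$ |
| $2/3<\beta<1$ | $\mu^{1/2+1/\beta}$ | $\mu^{5/4}$ |
| $\beta=2/3$ | $\mu^2$ | $\mu^{5/4}/\log^{3/2}(1/\mu)$ |
| $0<\beta<2/3$ | $\mu^{1/2+1/\beta}$ | $\mu^{1/2+1/(2\beta)}$ |

The numerical fits in [2] suggested that the fold exponent leaves $3/2$ at $\beta=2$. The limiting exponent in fact changes at $\beta=1$.

We do not treat asymmetric or sign-changing kernels, and we do not determine the constants in Theorem 2(b).

### 1.4 The cubic

Let $f=u(1-u)(u-a)$. For $d<1/4$, (F) holds at $a_-=(1-J^4)/2$, where $J\in(0,1)$ solves $12d=J^8-4J^2+3$. Here $b=1/d$, $\alpha=J/d$, and
$$\mu=\frac{1-2a-(1-a+a^2-3d)^2}{12d}=\frac{1-J^6}{6d}(a_--a)+O\big((a_--a)^2\big).$$
So Theorem 1(b) contains [2, Theorem 3.1]. Since $2Jb-\alpha=\alpha\ne0$, it also shows that the logarithmic error term there is attained. For $d=1/4$, (T) holds at $a=1/2$, with $b=4$ and $\mu\sim\frac23(\frac12-a)$.

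As a consistency check, take $K=e^{-|x|}/2$, for which $v^2=g_0(p)^2-2\int_0^p(g_0(p)-g_0)$. At $d=1/10$ our prefactor for $c$ in terms of $a_--a$ is $0.5457$. The number $\mathcal I$ is the area between the graphs of $\mathcal Y$ and $z^{1/3}$, which is the constant $-C_0\approx2.6524$ of [2]. At $d=1/4$ this gives the prefactor $0.3559$. Both values agree with the predictions in [2, Table 1].

### 1.5 Method

We use the height $u$ as the independent variable. The inverse profile was used for stationary fronts by Alberti and Bellettini [1] and by Carlen et al. [5]. For moving fronts it turns the usual energy identity into a formula for $\mu$ as the integral of a *nonnegative* function. This removes the need to match inner and outer expansions.

The Riccati equation at a fold, its Airy solution, and the logarithmic correction for ODEs are classical [6, 7, 8].

Below, $C$ and $c_0$ are positive constants independent of $n$, and statements along the sequence are meant for large $n$.

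## 2. The inverse profile

Let $F(x)=\int_{-\infty}^xK$. For a front and $0<u<1$, put
$$X(u)=\inf\{x:U(x)\ge u\},\qquad \omega(u)=W(X(u)).$$
The measure $dU$ is the image of Lebesgue measure under $X$, so
$$W(x)=\int_0^1F(x-X(s))\,ds. \tag{3}$$
Since $F(x)+F(-x)=1$, every measurable $A\subset(0,1)$ satisfies
$$\int_A\omega=\frac{|A|^2}2+\int_A\int_{A^c}F(X(u)-X(s))\,ds\,du. \tag{4}$$
In particular $\int_0^1\omega=1/2$. These identities do not use (1).

**Lemma 3.** *If $\mu>0$, then $\varepsilon>0$, $U\in C^2$ and $U'>0$. The functions*
$$P=\omega-g,\qquad D=\omega-\bar g,\qquad w(u)=W'(X(u))=\int_0^1K(X(u)-X(s))\,ds$$
*satisfy $P>0$, $P(0+)=0$, and*
$$X'=\frac\varepsilon P,\qquad P\omega'=\varepsilon w,\qquad D\ge0,\qquad \int_0^1D=\mu. \tag{5}$$

*Proof.* If $\varepsilon\le0$, then $W\le g(U)\le\bar g(u)$ almost everywhere on $x<X(u)$. As $W$ is continuous, $\omega\le\bar g$. This contradicts $\int\omega=1/2>\int\bar g$.

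So $\varepsilon>0$. By (1), $U'$ is bounded and continuous, $W'=K*U'$, and
$$\varepsilon U''+g'(U)U'=W'\ge0. \tag{6}$$
If $U'$ vanishes at a point, (6) forces it to vanish everywhere to the left, so $U=0$ there. At the largest zero of $U$, (1) gives $W=0$. This is impossible, because $K$ has mass $1/2$ on each half-line. Hence $U'>0$.

Now $P(u)=\varepsilon U'(X(u))>0$, which gives the first two identities in (5). Also $P(0+)=W(-\infty)=0$. Since $\omega$ is nondecreasing and exceeds $g$, we have $\omega\ge\bar g$. Finally $\int D=1/2-\int\bar g$. ∎

Taking $A=(0,r)$ in (4) gives, for $0<\eta<\min(r,1-r)$,
$$\int_0^r(\bar g(u)-u)\,du\le2\eta+F\big(X(r-\eta)-X(r+\eta)\big). \tag{7}$$
So if the left side is at least $3\eta$, then $X(r+\eta)-X(r-\eta)$ is bounded in terms of $\eta$ and $F$.

**Remark 4 (existence).** Suppose that the bistable function $g$ has at most three intervals of monotonicity. By [3], a front exists for every smooth compactly supported kernel that is positive near $0$. When $\mu>0$, existence follows for every kernel.

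Indeed, approximate $K$ in $L^1$ by such kernels, and normalise their fronts by $U_j(0)=a$. Inequality (7) at $r=a$ bounds $X_j(a\pm\eta)$ for some $\eta>0$. Since $X_j'\ge\varepsilon_j/C$, it also bounds $\varepsilon_j$. Helly's theorem gives a monotone solution of (1) with $U(-\infty)\le a-\eta$ and $U(+\infty)\ge a+\eta$. These limits are fixed points of $g$, so they are $0$ and $1$.

**Lemma 5.** *Assume (F) or (T). There is exactly one nondecreasing $X_0:(0,1)\to\mathbb R$ with $X_0(m)=0$ and*
$$\int_0^1F(X_0(u)-X_0(s))\,ds=\bar g_0(u)\qquad(0<u<1). \tag{8}$$
*It is continuous and vanishes exactly on $[p,q]$. The image $dU_0$ of Lebesgue measure under $X_0$ is $(q-p)\delta_0$ plus an absolutely continuous measure with positive density. Moreover $X\to X_0$ pointwise, $\omega\to\bar g_0$ uniformly, and $\varepsilon\to0$.*

*Proof. Compactness.* Let $a'=\max_{[0,a]}g_0$, where $a$ is the middle fixed point of $g_0$. On $(0,1)$, the function $\bar g_0(u)-u$ is positive for $u<a'$ and negative for $u>a'$. Its integral is zero by (2). Hence $a'<1$, $\bar g_0(1)=1$, and $\int_0^r(\bar g_0-u)\,du>0$ for $0<r<1$.

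By (7), $X$ is bounded on compact subsets of $(0,1)$, uniformly in $n$. Helly's theorem gives subsequential pointwise limits. By (5), $\omega\to\bar g_0$ in $L^1$, so each limit solves (8) almost everywhere. It solves (8) everywhere, because the left side is monotone and the right side is continuous.

*Structure.* Let $X_0$ be any nondecreasing solution with $X_0(m)=0$. Let $\nu$ be the image measure, $U_0$ its distribution function, and $W_0=K*U_0$. Then $W_0\circ X_0=\bar g_0$. If $u'<U_0(x)<u''$, then $X_0(u')\le x\le X_0(u'')$. It follows that $W_0=\bar g_0(U_0)$.

Let $L$ be a Lipschitz constant of $\bar g_0$. Then $K*\nu\le L\nu$ as measures, so $K*K*\nu\le L^2\nu$. The function $K*K$ has a positive lower bound near $0$, since it dominates the self-convolution of $\min(K,1)$, which is continuous and positive at $0$. Therefore the support of $\nu$ is open as well as closed, and $\nu$ dominates a measure with everywhere positive density.

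Consequently $X_0$ is continuous and onto $\mathbb R$, and $W_0$ is strictly increasing. So $X_0(u)=0$ exactly when $\bar g_0(u)=\bar g_0(m)$, that is, on $[p,q]$. Away from $x=0$, the function $U_0=\bar g_0^{-1}(W_0)$ is locally absolutely continuous and satisfies $W_0=g_0(U_0)$.

*Uniqueness.* Let $X_1,X_2$ be two solutions. Apply (4) to both with $A=\{X_1-X_2>h\}$ and subtract. The integrand of the resulting double integral is nonnegative, so it vanishes almost everywhere. Letting $h$ run through the rationals and using continuity, we obtain
$$F(X_1(u)-X_1(s))=F(X_2(u)-X_2(s))\quad\text{for all }u,s.$$
The set $G=\{t:F^{-1}(F(t))=\{t\}\}$ has positive measure, because $K=0$ almost everywhere outside it. By Steinhaus's theorem, $G-G$ contains a neighbourhood of $0$.

For $u'$ near $u$, write $X_1(u)-X_1(u')=t-t'$ with $t,t'\in G$, and choose $s$ with $X_1(s)=X_1(u)-t$. Then $X_2(u)-X_2(s)=t$ and $X_2(u')-X_2(s)=t'$. So $X_1-X_2$ is locally constant, hence zero.

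*Convergence.* It follows that the whole sequence $X$ converges. Then $\omega\to\bar g_0$ pointwise, and uniformly by monotonicity. For fixed $0<u_1<u_2<p$,
$$\varepsilon(u_2-u_1)\le\big(X(u_2)-X(u_1)\big)\max_{[u_1,u_2]}P\to0 .\qquad∎$$

## 3. The fold: leading order

Assume (F). Then $g$ has the same shape as $g_0$. In §§3–4 the letters $p,q,J,\alpha,b$ refer to $g$, and the quantities for $g_0$ carry a subscript $0$. By (2) the two sets differ by $O(\mu)$, which does not affect the formulas in Theorem 1. The point $m$ stays fixed.

With $M=g(p)$ we have, uniformly in $n$,
$$M-g(u)\asymp(u-p)^2(q-u)\ \text{ on }[0,q],\qquad g'\asymp p-u\ \text{ on }[0,p],\qquad g'\asymp1\ \text{ on }[q,1]. \tag{9}$$
Also $\bar g=M$ on $[p,q]$, and $\bar g=g$ elsewhere. Since $P\ge M-g$ on $[p,q]$, (5) gives
$$X=O(\varepsilon)\quad\text{uniformly on compact subsets of }(p_0,q_0). \tag{10}$$

Let $Q(h)=\sup_x\int_x^{x+h}K$. We treat two cases together.

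* **(R)** $K$ is as in Theorem 1(a). Put $\Psi(h)=vh$ and $\beta=1$.
* **(S)** $K$ is as in Theorem 1(c), with $\beta=1$ in the logarithmic case. Put $\Psi(h)=J_0\int_0^hK$. Here $\Psi(h)/h\to\infty$ as $h\to0$.

In both cases, as $h\to0$, we have $Q(h)=O(\Psi(h))$ and $\Psi(th)/\Psi(h)\to t^\beta$ for $t>0$. Define scales $\ell,\rho>0$ by
$$\Psi(\ell)=\alpha\rho^2,\qquad \varepsilon=\alpha\rho\ell. \tag{11}$$
Thus $\alpha\ell^2\Psi(\ell)=\varepsilon^2$, and $\ell$, $\rho$ and $\varepsilon/\ell$ tend to $0$.

**Proposition 6.** *We have $\sup D=O(\Psi(\ell))$ and $\mu\sim J\lambda_\beta\Psi(\ell)$.*

*Proof.* **Step 1: the convolution term.** We claim that, locally uniformly,
$$V(z):=\frac{W(\ell z)-W(0)}{\Psi(\ell)}=\int_0^1\frac{F(\ell z-X(s))-F(-X(s))}{\Psi(\ell)}\,ds\ \longrightarrow\ \operatorname{sgn}(z)|z|^\beta. \tag{12}$$
The integrand is bounded by $C(1+|z|)$.

In case (R) it tends to $zK(X_0(s))/v$ whenever $K$ is continuous at $X_0(s)$. By Lemma 5, this holds for almost every $s$.

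In case (S) it tends to $0$ for $s\notin[p_0,q_0]$, because $K$ is bounded near $X_0(s)\neq0$. For $s\in(p_0,q_0)$ it tends to $\operatorname{sgn}(z)|z|^\beta/J_0$, because $X(s)/\ell\to0$ by (10).

Dominated convergence gives (12) pointwise. Monotonicity makes the convergence locally uniform.

**Step 2: the height of the jump.** Put
$$Y(z)=\frac{U(\ell z)-p}\rho,\qquad \lambda=\frac{W(0)-M}{\alpha\rho^2}\ge0,\qquad H(y)=\frac{M-g(p+\rho y)}{\alpha\rho^2}.$$
Then
$$Y'=\lambda+V(z)+H(Y)>0,\qquad Y(0)=\frac{m-p}\rho\to\infty .$$
We have $H(y)\to y^2$ locally uniformly. By (9), $c_0Y^2\le H(Y)\le CY^2$ for $z\le0$.

The numbers $\lambda$ are bounded. Indeed $V\ge-2$ on $[-1,0]$, so if $\lambda>2$,
$$1\le\int_{\mathbb R}\frac{dy}{\lambda-2+c_0y^2}=\frac{\pi}{\sqrt{c_0(\lambda-2)}} .$$

For fixed $z<0$, the numbers $Y(z)$ are also bounded. On $[2z,0]$ we have $Y'\ge c_0Y^2/2$ wherever $|Y|$ exceeds a constant $C_z$. If $Y(z)>C_z$, integrate this inequality over $[z,0]$. If $Y(z)<-C_z$, integrate it over $[2z,z]$. In either case $|Y(z)|\le2/(c_0|z|)$.

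Along a subsequence, therefore, $\lambda\to\lambda_*$ and $Y\to Y_*$ in $C^1_{\rm loc}(-\infty,0)$, where
$$Y_*'=\lambda_*-|z|^\beta+Y_*^2\ge0 .$$
This inequality and monotonicity give $Y_*(-\infty)=-\infty$. Next, $Y'\le C(1+Y^2)$ for $z\le0$, so $\arctan Y_*(z)\ge\pi/2-C|z|$. Hence $Y_*(0-)=+\infty$.

The positive function $\psi(z)=\exp(-\int_{-1}^zY_*)$ solves
$$-\psi''+|z|^\beta\psi=\lambda_*\psi\qquad(z<0)$$
and decays at least exponentially at $-\infty$. As a solution of this linear equation, it extends in $C^1$ to $z=0$. Since $\psi'/\psi$ is unbounded there, $\psi(0)=0$.

A positive Dirichlet eigenfunction is the ground state. Thus $\lambda_*=\lambda_\beta$, the limit $Y_*$ is unique, and the whole sequence converges. By (10) and (12),
$$\frac{D(u)}{\Psi(\ell)}=\lambda+V\big(X(u)/\ell\big)\to\lambda_\beta\qquad(p_0<u<q_0). \tag{13}$$

**Step 3: the rest of the profile.** Let $u\in(0,1)$ and $h>0$, and suppose $D(u)>2Q(h)$. For $U(X(u)-h)\le s\le u$, (3) gives $\omega(s)\ge\omega(u)-Q(h)$. Integrating $X'=\varepsilon/P$ over these $s$, we get
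$$\frac h\varepsilon\le\int_0^u\frac{ds}{\frac12D(u)+\bar g(u)-g(s)}. \tag{14}$$
By (9), $\bar g(u)-g(s)\ge c_0\operatorname{dist}(s,\{p,q,u\})^2$ for $s\le u$. So the integral is at most $CD(u)^{-1/2}$. With $h=\ell$ we conclude that, for all $u$,
$$D(u)\le2Q(\ell)+C\varepsilon^2/\ell^2\le C\Psi(\ell).$$

Now fix $u\notin[p_0,q_0]$ and $\theta>0$, and take $h=\theta\ell$. Here $\bar g(u)-g(s)\ge c_u(u-s)$ for $s\le u$, with $c_u>0$. So (14) gives
$$\frac{\theta}{\alpha\rho}\le C_u\log\Big(1+\frac{C_u}{D(u)}\Big),$$
and hence $D(u)=o(\rho^2)$. Otherwise $D(u)\le2Q(\theta\ell)$. Therefore $\limsup D(u)/\Psi(\ell)\le C\theta^\beta$ for every $\theta$, and so $D(u)/\Psi(\ell)\to0$.

The proposition follows from $\mu=\int D$, (13) and dominated convergence. ∎

**Proof of Theorem 1(a),(c).** Put $t=\mu/(J\lambda_\beta)$. By Proposition 6 and (11), $\Psi(\ell)\sim t$ and $\varepsilon\sim\ell\sqrt{\alpha t}$. In the bounded, power and logarithmic cases respectively,
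$$\ell\sim\frac tv,\qquad \ell\sim\Big(\frac{\beta t}{J\kappa}\Big)^{1/\beta},\qquad \ell\sim\frac{t}{J\kappa\log(1/t)} .\qquad∎$$

**Proof of Theorem 1(d).** Fix $L$ with $g'\le L$ for all $n$. By (6),
$$U'(x)\ge\int_0^1e^{-Lt}W'(x-\varepsilon t)\,dt.$$
Convolving with $K$ gives
$$W'(x)\ge e^{-L}\int_0^1\!\!\int_0^1(K*K)(x-\varepsilon t-X(s))\,ds\,dt .$$
Now $K*K$ has a positive lower bound near $0$, and $X\to0$ uniformly on $[p_0,q_0]$. So $W'\ge c_0$ on a fixed neighbourhood of $0$.

By (5) and monotonicity, $\omega(m)-M\le\mu/(q-m)$. Put $r=\sqrt\mu$. On $[p-r,p]$ we have $M-C\mu\le g<\omega\le M+C\mu$. Hence $P\le C\mu$ there. Also $W(0)-W(X(p-r))\le C\mu$, so $|X(p-r)|\le C\mu$. Therefore
$$\frac{\varepsilon r}{C\mu}\le X(p)-X(p-r)\le C\mu ,$$
which gives $\varepsilon=O(\mu^{3/2})$. ∎

## 4. The fold: second term

We prove Theorem 1(b). If $\sqrt K\in H^1$, then $K$ is bounded and $\frac12$-Hölder, so §3 applies in case (R). Thus
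$$\varepsilon v=\alpha^2\rho^3,\qquad \mu\asymp\rho^2,\qquad \sup D\le C\rho^2 .$$

**Step 1: a rate for $w$.** We claim that
$$|w(u)-v|\le C\big(\rho+(p-u)_+\big)\qquad(0<u\le m). \tag{15}$$

Fix a nondegenerate compact interval $I\subset(p_0,q_0)$, and let $h=\max_I|X|=O(\varepsilon)$. The set $A=\{X-X_0>h\}$ is disjoint from $I$. Subtract (4) for $X_0$ from (4) for $X$. The integrand is nonnegative, so we may keep only $s\in I$. This gives
$$|I|\int_0^1\big[F(X-h)-F(X_0)\big]_+\,du\le\|\omega-\bar g_0\|_{L^1}\le C\mu .$$
The set $\{X_0-X>h\}$ gives the same bound for $[F(X_0)-F(X+h)]_+$. Since $F$ is Lipschitz and $\varepsilon\le\mu$, Fubini's theorem gives
$$\int K|U-U_0|\,dx=\int_0^1|F(X)-F(X_0)|\,du\le C\mu .$$
Now use $K'=2\sqrt K(\sqrt K)'$, the bound $|U-U_0|\le1$, and Cauchy–Schwarz:
$$|W'(0)-v|\le\int_0^1|K(X)-K(X_0)|\,du\le\int|K'||U-U_0|\,dx\le C\sqrt\mu\le C\rho .$$

The functions $W'=K*U'$ are uniformly bounded and uniformly $\frac12$-Hölder. So $W'\ge v/2$ on a fixed neighbourhood of $0$, and $\min(|x|,1)\le C|W(x)-W(0)|$. Therefore
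$$|W'(x)-W'(0)|\le C|W(x)-W(0)|^{1/2}.$$
For $u\le m$, the bound on $D$ gives $|\omega(u)-\omega(m)|\le C(\rho^2+(p-u)_+^2)$. This proves (15).

**Step 2: the height of the jump.** We claim that
$$\omega(m)-M=\alpha\Omega\rho^2+b\rho^3\log(1/\rho)+O(\rho^3). \tag{16}$$

Put $y_1=-p/(2\rho)$ and $y_2=(m-p)/\rho$. On $[y_1,y_2]$ define
$$E(y)=\frac{\omega(p+\rho y)-M}{\alpha\rho^2}.$$
By (5), (15) and Taylor's formula,
$$(E+H)E'=1+r(y),\qquad |r(y)|\le C\rho\big(1+(-y)_+\big),\qquad H=y^2-\frac b\alpha\rho y^3+O(\rho^2y^4).$$

The limit in §3 satisfies $Y_*'=\Omega+z+Y_*^2\ge0$. At a zero of $Y_*'$ we would have $Y_*''=1$, which is impossible. So $Y_*'>0$. Put
$$Z(y)=\Omega+Y_*^{-1}(y),\qquad N(y)=Z(y)+y^2\qquad(y\in\mathbb R).$$
Then $N>0$ and $NZ'=1$. Since $E(Y(z))=\lambda+V(z)$ and $E$ is monotone, $E\to Z$ locally uniformly.

We need the following bounds.

* For $y\le0$, we have $0<E+H=D/(\alpha\rho^2)\le C$. Passing to the limit, $N\le C$ there.
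* Both $E$ and $Z$ are nondecreasing, and $E(0)\to Z(0)=N(0)>0$. They are bounded above on $[0,y_2]$. Hence $N\asymp E+H\asymp1+y^2$ on $[0,y_2]$.
* We have $\Omega-Z(y_2)=\int_{y_2}^\infty dy/N=O(\rho)$.

The difference $\xi=E-Z$ satisfies exactly
$$\xi'=\Gamma\,(S-\xi),\qquad \Gamma=\frac1{N(E+H)}>0,\qquad S=rN+y^2-H .$$

On $[y_1,0]$ we have $\Gamma\ge c_0$ and $|S|\le C\rho(1+|y|^3)$. Also $|\xi(y_1)|\le C\rho^{-2}$. Let $G(y)=\exp(-\int_y^0\Gamma)\le e^{-c_0|y|}$. Then $(G\xi)'=G'S$, and an integration by parts gives
$$|\xi(0)|\le C\rho^{-2}G(y_1)+C\rho\int_{y_1}^0(1+|y|^3)G'\,dy\le C\rho .$$

On $[0,y_2]$ we have $\Gamma\le C(1+y)^{-4}$ and
$$S=\frac b\alpha\rho y^3+O\big(\rho(1+y^2)+\rho^2y^4\big).$$
Since $\Gamma>0$,
$$|\xi(y)|\le|\xi(0)|+\int_0^y\Gamma|S|\le C\rho\log(2+y),$$
and so $\int_0^{y_2}\Gamma|\xi|=O(\rho)$. For $1\le y\le y_2$, both $N$ and $E+H$ equal $y^2(1+O(y^{-2}+\rho y))$. Hence
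$$\Gamma S=\frac{b\rho}{\alpha y}+O(\rho y^{-2}+\rho^2).$$
Integration gives $\xi(y_2)=\frac b\alpha\rho\log(1/\rho)+O(\rho)$, which proves (16).

**Step 3: integrating $D$.** Integration by parts gives
$$\int_p^qD=J\big(\omega(m)-M\big)-\int_p^m(u-p)\,\omega'\,du+\int_m^q(q-u)\,\omega'\,du .$$
The last integral is $O(\varepsilon)$, since $\omega'=\varepsilon w/P$ and $P\ge c_0(q-u)$ on $[m,q]$. For $1\le y\le y_2$ we have $yE'=y^{-1}+O(y^{-3}+\rho)$. So
$$\int_p^m(u-p)\,\omega'\,du=\alpha\rho^3\int_0^{y_2}yE'\,dy=\alpha\rho^3\log(1/\rho)+O(\rho^3).$$

Outside $[p,q]$ we have $D=P$, and (5) gives
$$D=\frac{\varepsilon w}{g'}-\frac{(D^2)'}{2g'} .$$
Integrate this over $(0,p-\rho)$ and over $(q,1)$. By (9), the bound $D\le C\rho^2$ and an integration by parts, the second term contributes $O(\rho^3)$. The first term contributes $O(\varepsilon)$ on $(q,1)$. On $(0,p-\rho)$, (15) gives $w/g'=v/(2\alpha(p-u))+O(1)$. Finally $\int_{p-\rho}^pD=O(\rho^3)$. Hence
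$$\int_0^pD+\int_q^1D=\frac\alpha2\rho^3\log(1/\rho)+O(\rho^3).$$

Adding these contributions,
$$\mu=J\alpha\Omega\rho^2+\Big(Jb-\frac\alpha2\Big)\rho^3\log\frac1\rho+O(\rho^3).$$
In terms of $\varepsilon$ this reads
$$\mu=\Big(\frac\varepsilon k\Big)^{2/3}+B\varepsilon\log\frac1\varepsilon+O(\varepsilon),\qquad B=\frac{v(2Jb-\alpha)}{6\alpha^2}.$$
Inverting gives $\varepsilon=k\mu^{3/2}-\frac94Bk^2\mu^2\log(1/\mu)+O(\mu^2)$, which is Theorem 1(b). ∎

## 5. The tip

Assume (T). Now $p$ and $b$ again refer to $g_0$. By (2), for some fixed $c_1>0$,
$$c_1(u-p)^2-C\mu\le g'(u)\le C(u-p)^2+C\mu. \tag{17}$$
The negative part of $g'$ therefore has integral $O(\mu^{3/2})$. So $0\le\bar g-g\le C\mu^{3/2}$, and
$$\varepsilon\int U'^2\,dx=\int_0^1P\,du\sim\mu. \tag{18}$$

Let $\Lambda=\sup W'$. By Lemma 5, $\varepsilon\Lambda\le\varepsilon\sup U'=\sup P\to0$.

**Lemma 7.** *With $\sigma=(\varepsilon\Lambda)^{1/5}$,*
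$$P(u)\le\frac{C\sigma^5}{\sigma^2+(u-p)^2},\qquad \mu\le C\sigma^4. \tag{19}$$

*Proof.* First take $\sigma=\max\{(\varepsilon\Lambda)^{1/5},\mu^{1/3}\}$. Since $P'=\varepsilon w/P-g'$, the function $\Pi(y)=\sigma^{-3}P(p+\sigma y)$ satisfies
$$\Pi'\le\frac1\Pi-c_1y^2+1 .$$
It tends to $0$ at the left end of its domain. Fix a large $R$, depending only on $c_1$.

* On $y\le-R$ we have $\Pi<2/(c_1y^2)<1$. Indeed, at a first contact $\Pi'\le1-c_1y^2/2<0$, whereas the barrier is increasing.
* On $[-R,R]$ we have $\Pi\le1+4R$, because $\Pi'\le2$ wherever $\Pi\ge1$.
* On $y\ge R$ we have $\Pi<5R^3/y^2$. The barrier has slope at least $-10$, whereas at a first contact $\Pi'\le y^2/(5R^3)-c_1y^2+1<-10$.

This proves the bound on $P$. Integrating it gives $\mu\le C\sigma^4$. So $\sigma>\mu^{1/3}$ for large $n$, and hence $\sigma=(\varepsilon\Lambda)^{1/5}$. ∎

In both parts of Theorem 2, $K(x)\le C(1+|x|^{\beta-1})$ with $0<\beta<1$. Integrating $X'=\varepsilon/P$ and using (19), we get
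$$|X(u)-X(s)|\ge\frac{c_0}\Lambda\,t(\sigma^2+t^2),\qquad t=|u-s|. \tag{20}$$
Inserting this in the formula for $w$ gives
$$\Lambda\le C+C\Lambda^{1-\beta}\int_0^1\big(t(\sigma^2+t^2)\big)^{\beta-1}dt .$$
The integral has order $1$, $\log(1/\sigma)$ or $\sigma^{3\beta-2}$, according as $\beta>2/3$, $\beta=2/3$ or $\beta<2/3$. Therefore
$$\Lambda\le C\begin{cases}1,&\beta>2/3,\\ \log^{3/2}(1/\sigma),&\beta=2/3,\\ \sigma^{3-2/\beta},&\beta<2/3.\end{cases} \tag{21}$$

**Proof of Theorem 2(a).** By (20) and (21),
$$K(x-X(s))\le C|U(x)-s|^{3(\beta-1)} .$$
Since $3(\beta-1)>-1$, these functions of $s$ are uniformly integrable. Let $x_n\to0$. By Lemma 5, $K(x_n-X(s))\to K(X_0(s))$ for almost every $s$. Vitali's theorem gives $W'(x_n)\to v\in(0,\infty)$. In particular $\Lambda\asymp1$.

Put
$$\rho=(\varepsilon v/b^2)^{1/5}\asymp\sigma,\qquad \ell=b\rho^3/v,\qquad Y(z)=\frac{U(\ell z)-p}\rho .$$
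Equation (1) becomes
$$Y'=\frac{P(p)}{b\rho^3}+\frac{W(\ell z)-W(0)}{v\ell}-\frac{g(p+\rho Y)-g(p)}{b\rho^3},\qquad Y(0)=0 .$$
By (19), the first term is bounded and $0<Y'\le C/(1+Y^2)$. The second term tends to $z$ locally uniformly. The last quotient tends to $Y^3$ locally uniformly in $Y$, by (2) and $\mu\le C\rho^4$.

So along a subsequence $Y\to Y_*$ in $C^1_{\rm loc}(\mathbb R)$, where
$$Y_*'=\lambda_*+z-Y_*^3$$
for some constant $\lambda_*$. Since $Y_*'$ is bounded, $Y_*(\pm\infty)=\pm\infty$.

Thus $\mathcal Y(z)=Y_*(z-\lambda_*)$ solves $\mathcal Y'=z-\mathcal Y^3$ on $\mathbb R$. There is only one such solution, because a positive difference $\delta$ of two solutions satisfies $\delta'\le-\delta^3/4$ and so blows up in finite backward time.

The tails satisfy
$$\int_{|z|>R}Y'^2\,dz\le C\int_{\mathbb R\setminus[Y(-R),Y(R)]}\frac{dy}{1+y^2}.$$
Letting $n\to\infty$ and then $R\to\infty$ gives $\int Y'^2\to\mathcal I<\infty$. The limit does not depend on the subsequence. By (18),
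$$\mu\sim b\rho^4\int Y'^2\,dz\sim b\,\mathcal I\rho^4 .$$
Since $\varepsilon=b^2\rho^5/v$, the claim follows. ∎

**Proof of Theorem 2(b).** The lower bounds on $\varepsilon$ follow from $\varepsilon=\sigma^5/\Lambda$, (21) and $\sigma\ge c_0\mu^{1/4}$.

For the upper bounds, put $r=\mu^{1/4}$ and $\Delta(t)=X(p+t)-X(p-t)$. By Lemma 5, we can fix $t_0>0$ so small that $[p-2t_0,p+2t_0]\subset(0,1)$ and $K(x)\ge c_0|x|^{\beta-1}$ for $0<|x|\le\Delta(t_0)$.

Let $r\le t\le t_0$. Monotonicity of $\omega$, (17) and (18) give
$$\omega(p+t)\le\frac1t\int_{p+t}^{p+2t}(g+P)\le g(p)+Ct^3,\qquad \omega(p-t)\ge g(p-t)\ge g(p)-Ct^3 .$$
So $W$ increases by at most $Ct^3$ on $[X(p-t),X(p+t)]$.

For $x$ in this interval and $0<s<t_0$, we have $|x-X(p+s)|\le\Delta(\max(s,t))$. Hence
$$W'(x)\ge c_0\big(t\Delta(t)^{\beta-1}+T(t)\big),\qquad T(t):=\int_t^{t_0}\Delta(s)^{\beta-1}ds .$$
Integrating over the interval,
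$$t\Delta(t)^\beta+\Delta(t)T(t)\le Ct^3\qquad(r\le t\le t_0). \tag{22}$$

The first term in (22) gives $\Delta(r)\le Cr^{2/\beta}$. If $\beta=2/3$, the second term gives
$$-T'=\Delta^{-1/3}\ge c_0T^{1/3}/t .$$
Integrating, $T(r)^{2/3}\ge c_0\log(t_0/r)$. So in this case $\Delta(r)\le Cr^3\log^{-3/2}(1/r)$.

Finally, Cauchy–Schwarz on $[X(p-r),X(p+r)]$ and (18) give
$$4r^2\le\Delta(r)\int U'^2\,dx\le\frac{2\Delta(r)\,r^4}\varepsilon .$$
Thus $\varepsilon\le r^2\Delta(r)/2$, which gives both upper bounds. ∎
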